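# Guarded Kleene Algebra with Tests: Learning without a Variable Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\mathsf{GL}^*$ algorithm learns the automaton of a program in Guarded Kleene Algebra with Tests (GKAT) from membership and equivalence queries, but it enumerates all $2^n$ truth assignments to the $n$ primitive tests. Decision diagrams avoid this cost if a good order of the tests is supplied, which a black-box does not do. We determine the price of not knowing the order. Polynomial-size programs that evaluate each test at most once between two actions can be learned in randomized time $2^{O(\sqrt n\log n)}$. If the target is ordered, the hypotheses can be ordered as well. Conversely, every learner with read-once hypotheses needs $2^{\Omega(\sqrt n)}$ queries or hypothesis nodes, already for ordered diagrams of width three. With unrestricted hypotheses, ordered programs are learnable in polynomial time only if all programs are, and the exponent $1/2$ remains optimal under cryptographic assumptions. For programs without actions, these are bounds on the exact learning of read-once branching programs and of OBDDs with unknown variable order.

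## 1 Introduction

Verifying a system requires a model of it, and often the only source for that model is the running system. *Automata learning* builds the model by experiment. In the framework of Angluin [2], a learner asks a teacher whether given traces belong to the system, and whether given hypotheses describe it.

Networks are a prominent application. Languages such as NetKAT [1] describe them by tests and actions, and *Guarded Kleene Algebra with Tests* (GKAT) [28] isolates the deterministic programs built from conditionals and while-loops. Zetzsche, Silva and Sammartino [30] gave an algorithm, $\mathsf{GL}^*$, that learns the minimal automaton of such a program. They point out that network programs have many tests, and show that $\mathsf{GL}^*$ copes with this better than $\mathsf L^*$. Still, its first observation table has a column for each of the $2^n$ *atoms*, the truth assignments to the $n$ tests.

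The usual remedy is to represent transitions by ordered binary decision diagrams (OBDDs) [12]. These are learnable in time polynomial in their size *under a given order* [17, 21], and learners for transitions extend to learners for automata [5]. A poor order, however, can make a diagram exponentially larger, and a black-box does not disclose a good one. Learning without the order has been studied since the 1990s. Nakamura [20] solved it for diagrams of width two, and showed for width three that proper equivalence queries alone do not suffice.

This paper treats the general problem. We consider *ordered* programs, and the larger class of *free* programs [16], which never evaluate a test twice between two actions but may choose the next test adaptively. Our contributions are as follows.

- We show that free automata of polynomial size are learnable in randomized time $2^{O(\sqrt n\log n)}$. Ordered automata are learnable in the same time with ordered hypotheses. In both cases the result is the minimal GKAT automaton (Theorem 5.5).
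- We prove an unconditional lower bound of $2^{\Omega(\sqrt n)}$ for every learner with free hypotheses. It holds for loop-free expressions of linear size whose diagrams are ordered and have width three (Theorem 6.4). For ordered targets and hypotheses, the two bounds thus agree up to a factor $\log n$ in the exponent.
- We show that, with unrestricted hypotheses, ordered automata are learnable in polynomial time if and only if arbitrary symbolic automata are (Theorem 6.6).
- We rule out polynomial time at width eleven under standard cryptographic assumptions. Under assumptions of nearly exponential security, we rule out time $2^{n^{1/2-\epsilon}}$ at polynomial size (Theorem 6.7).

All proofs are given in Appendix A.

## 2 Overview of the approach

This section uses two examples to explain why $\sqrt n$ appears in both bounds.

### 2.1 Learning in blocks

Write $e+_b f$ for `if b then e else f`. The program
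$$(t_2+_{t_1}\overline{t_2})\cdot(t_4+_{t_3}\overline{t_4})\cdots(t_n+_{t_{n-1}}\overline{t_n})\cdot p$$
performs $p$ if its tests agree in pairs. Its diagram has $O(n)$ nodes in the order $t_1,t_2,\dots$, and at least $2^{n/2}$ nodes if the odd tests come first. The difference already shows in a block of $k$ tests. Fixing $k/2$ complete pairs leaves one of two residual programs, whereas fixing $k$ odd tests leaves one of $2^k$.

A learner can search all $n^k$ blocks for one with few residuals. The block it finds need not be the one that the target reads first. But fixing tests never enlarges a diagram, so the search can be repeated on the residuals. For a target of size $s$, each of the $n/k$ levels multiplies the number of residuals by about $s$. The total cost $n^k s^{n/k}$ is smallest for $k$ near $\sqrt n$.

The obstacle is that residuals can only be compared on known atoms. The teacher may refute whichever block was chosen, and so invalidate all work below it. With $n^k$ candidates on each of $n/k$ levels, the obvious bound on the number of restarts is $n^n$. We therefore choose blocks at random, from distributions that rarely change, and draw them afresh for every hypothesis. A counterexample then has to refute a constant fraction of all choices.

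### 2.2 Hiding the order

Suppose that a program reads a variable $x$ three times. Replace $x$ by $3r$ tests, secretly split into three parts of size $r$. At the $i$-th use of $x$, read the $i$-th part, fail unless all its tests agree, and otherwise continue with their common value.

The new program reads every test once. It never compares the three parts, so it accepts some atoms on which they differ. To find such an atom, however, the learner has to guess a whole part, which succeeds with probability $2^{-\Omega(r)}$. Until then, it sees a program that does compare the parts.

We apply this to a program with $m$ variables that needs read-once diagrams of size $2^{\Omega(m)}$. The learner pays either $2^{\Omega(r)}$ or $2^{\Omega(m)}$, where $n=3mr$.

## 3 Preliminaries

We recall GKAT from [28, 30] and fix the learning model. Logarithms are binary.

### 3.1 Syntax and semantics

Let $T$ be a set of $n\ge2$ primitive tests and $\Sigma$ a finite set of actions. With $b$ ranging over Boolean expressions on $T$, the GKAT expressions are
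$$e,f::=p\in\Sigma\mid b\mid e\cdot f\mid e+_bf\mid e^{(b)}.$$
They denote actions, assertions, sequencing, conditionals and while-loops. The set of atoms is $\mathrm{At}=2^T$, and a *guarded string* is an element of $(\mathrm{At}\cdot\Sigma)^*\cdot\mathrm{At}$.

An *automaton* has a finite set $X$ of states, an initial state, and for each $x\in X$ a function $\delta(x):\mathrm{At}\to2+\Sigma\times X$. State $x$ accepts $\alpha$ if $\delta(x)(\alpha)=1$. It accepts $\alpha pz$ if $\delta(x)(\alpha)=(p,y)$ and $y$ accepts $z$. An automaton is *minimal* if its states are reachable and accept distinct languages, and no transition leads to a state that accepts nothing.

We identify a language with its characteristic function, and a function $\mathrm{At}\to2$ with a one-state automaton.

### 3.2 Diagrams

A *diagram*, or branching program, is a rooted acyclic graph. Each inner node reads a test and has one outgoing edge per truth value, and each sink carries a label. A diagram thus computes a function from atoms to labels. Its *size* is its number of nodes. A diagram is

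- *free* if no path reads a test twice;
- *ordered* if all paths read tests in strictly increasing order, for some linear order on $T$;
- of *width* $w$ if its nodes form layers of size at most $w$, all edges lead to the next layer, the sinks form the last layer, and the nodes of any other layer read the same test.

A *symbolic automaton* gives each $\delta(x)$ by a diagram, and its size is the sum of their sizes. It is free, or ordered, if all its diagrams are. Different states may use different orders.

Every GKAT expression has a symbolic automaton of polynomial size. To obtain it, evaluate guards test by test, cut the flowchart at its actions, and unroll action-free cycles. The automaton is free if no action-free path of the flowchart repeats a test.

A *restriction* $\rho$ assigns truth values to a set $\operatorname{dom}\rho\subseteq T$. We write $\rho\sigma$ for the union of restrictions with disjoint domains, $\alpha|_B$ for the restriction of $\alpha$ to $B$, and $\alpha[\rho]$ for $\alpha$ overwritten by $\rho$. Let $f_\rho(\alpha):=f(\alpha[\rho])$. Bypassing the nodes that read $\operatorname{dom}\rho$ turns a diagram for $f$ into one for $f_\rho$. This preserves freeness and the order, and does not increase the size.

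### 3.3 Queries

The learner knows $T$, $\Sigma$ and a bound $s$ on the size of the target. An unknown bound can be found by doubling. A *membership query* asks whether a guarded string is accepted. An *equivalence query* submits a symbolic automaton, and is answered by *yes* or by a misclassified string. The teacher may choose counterexamples with full knowledge of the run so far.

A learner must reach *yes* with probability at least $2/3$, for every target and teacher. Time bounds may depend on the length $\ell$ of the longest counterexample received so far, and a learner that reaches its bound is stopped. Learning a function on atoms is defined in the same way, with membership queries returning labels.

We put
$$\Phi(n,s):=s\cdot2^{\sqrt{n\,\log n\,\log(ns)}}$$
and call a quantity *moderate* if it is bounded by a polynomial in $\Phi(n,s)$.

## 4 Sample trees

In this section, $f$ is a function with a free diagram of size at most $s$. From a sequence of atoms we build a random approximation of $f$, and show that it can be refuted only a moderate number of times.

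### 4.1 Covers

Let $\rho$ be a restriction and $1\le k\le n-|\operatorname{dom}\rho|$. A *step at $\rho$* is a restriction of $k$ tests outside $\operatorname{dom}\rho$. There are at most $K:=(2n)^k$ steps at $\rho$. We write $\sigma\equiv_\rho\tau$ if the steps $\sigma$ and $\tau$ have the same domain and $f_{\rho\sigma}=f_{\rho\tau}$.

The first lemma says that a few steps account for all atoms.

**Lemma 4.1.**

1. *There is a set of at most $2s$ steps at $\rho$ such that every atom $\alpha$ satisfies $\alpha|_{\operatorname{dom}\sigma}\equiv_\rho\sigma$ for one of its members $\sigma$.*
2. *If the diagram is ordered, there is a set $B$ of $k$ tests outside $\operatorname{dom}\rho$, depending on $\rho$ only through its domain, such that $\equiv_\rho$ has at most $s$ classes on $2^B$.*

### 4.2 Construction

Until the end of Section 5, let
$$k:=\min\Big(n,\Big\lceil\sqrt{n\log(ns)/\log n}\Big\rceil\Big),\qquad d:=n/k.$$
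We may assume that $k$ divides $n$. Otherwise we add fewer than $k$ dummy tests, which are ignored in membership queries and set to $0$ in submitted hypotheses and in counterexamples.

A *history* $H$ is a finite sequence of atoms. For steps at $\rho$ with the same domain, define
$$\sigma\approx^H_\rho\tau\quad:\Leftrightarrow\quad f(\alpha[\rho\sigma])=f(\alpha[\rho\tau])\text{ for all }\alpha\text{ in }H.$$
This equivalence relation contains $\equiv_\rho$ and becomes finer as $H$ grows. A step $\sigma$ *matches* an atom $\alpha$ if $\sigma\approx_\rho^H\alpha|_{\operatorname{dom}\sigma}$.

To $\rho$ and $H$ we assign a list $W_\rho^H$ of weight functions on the steps at $\rho$, by the reweighting method of [15, 11]. For the empty history, the list consists of the constant function $1$. For $H=H'\beta$, start from $W^{H'}_\rho$ and repeat the following as long as possible:

> Take the first atom of $H$ whose matching steps carry less than a fraction $1/(4s)$ of the weight of the last entry. Double their weights, and append the result to the list.

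**Lemma 4.2.** *The list $W_\rho^H$ has at most $\Lambda:=\lceil8s\log K\rceil$ entries.*

**Definition 4.3.** A *sample tree* for $f$ and $H$ is a random tree of depth $d$ whose nodes carry restrictions. The root carries the empty restriction. At a node $\rho$ of depth less than $d$, we draw $16sn$ steps from each entry of $W^H_\rho$, independently and in proportion to their weights. Each draw $\sigma$ gives a child $\rho\sigma$.

A branch $\sigma_1,\dots,\sigma_d$, with $\rho_j:=\sigma_1\cdots\sigma_j$, defines the *box* $C_1\times\dots\times C_d\subseteq\mathrm{At}$, where $C_j$ is the $\approx^H_{\rho_{j-1}}$-class of $\sigma_j$. The *label* of the box is $f(\rho_d)$.

A sample tree has at most $Z:=2(16sn\Lambda)^d$ nodes. Since $\log K=O(k\log n)$ and $\log Z=O(d\log(ns))$, both $K$ and $Z$ are moderate. With membership queries, a sample tree can be drawn in time polynomial in $\Phi(n,s)$ and $|H|$.

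### 4.3 Properties of sample trees

A tree is *correct at* $\alpha$ if some box contains $\alpha$, and all boxes containing $\alpha$ have the label $f(\alpha)$. Otherwise it *errs at* $\alpha$. We first observe that sample trees agree with their history.

**Lemma 4.4.** *With probability at least $7/8$, a sample tree for $H$ is correct at all atoms of $H$.*

An extension $H'$ of $H$ *refutes* $H$ if a sample tree for $H$ errs at some atom of $H'$ with probability at least $1/4$. This is a property of $f$, $H$ and $H'$ alone. The next result therefore applies to any chain of histories, including one produced by an adaptive teacher.

**Proposition 4.5.** *Let $H_0,H_1,\dots,H_t$ be histories, each a prefix of the next. Then $H_i$ refutes $H_{i-1}$ for at most $M(s):=8Z(K+\Lambda)$ indices $i$.*

## 5 Learning free automata

We now learn single transition functions, and then assemble them into an automaton. The main result is Theorem 5.5. Throughout, $\eta$ denotes the permitted probability of failure.

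### 5.1 Free diagrams

For a free target, a vote among sample trees suffices. Let $N:=\lceil8(n+\ln((M(s)+1)/\eta))\rceil$.

> **Algorithm 1.** Start with the empty history $H$, and repeat until the answer is *yes*:
>
> 1. Draw $N$ new sample trees for $f$ and $H$. On an atom $\alpha$, a tree votes for the label of its first box containing $\alpha$, if there is one.
> 2. Submit a diagram that returns the label with more than $N/2$ votes, and $f(0\cdots0)$ if there is none.
> 3. Append the counterexample to $H$.

**Proposition 5.1.** *With probability at least $1-\eta$, Algorithm 1 learns $f$ in time polynomial in $\Phi(n,s)$ and $\log(1/\eta)$.*

### 5.2 Ordered diagrams

A vote reads tests repeatedly, so the hypotheses of Algorithm 1 need not be free. Suppose now that $f$ has an ordered diagram of size at most $s$. We obtain ordered hypotheses by using sample trees only to search for differences between steps.

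For a pair $\pi=(\sigma,\tau)$ of restrictions of the same $k$ tests, define the Boolean function
$$\varphi_\pi(\alpha)=1\quad:\Leftrightarrow\quad f(\alpha[\sigma])\ne f(\alpha[\tau]).$$
The product construction [12] gives it an ordered diagram of size at most $s^2$. Section 4 therefore applies to $\varphi_\pi$, with the same $k$ and with $s^2$ in place of $s$, and its bounds remain moderate. A *witness* for $(\pi,\rho)$ is an atom $\alpha$ that extends $\rho$ and has $\varphi_\pi(\alpha)=1$.

We single out witnesses by a cost. Go through the tests in turn, and give each the least positive integer that is not a signed sum of at most $k-1$ earlier costs. There are fewer than $K$ such sums, so all costs are at most $K$. The cost of a restriction is the sum of the costs of its true tests. By construction, distinct restrictions of the same $k$ tests have distinct costs. Hence, if a box contains atoms extending $\rho$, there is a unique cheapest one, and it can be found factor by factor.

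Let $M':=K^2M(s^2)$ and $N':=\lceil n+\log(K^2(M'+1)/\eta)\rceil$. The *ball* of an atom consists of the at most $K$ atoms that differ from it in at most $k$ tests.

> **Algorithm 2.** Start with the empty history $H$, and repeat until the answer is *yes*:
>
> 1. For every $\pi$, draw $N'$ new sample trees for $\varphi_\pi$ and $H$.
> 2. Let $R_0$ consist of the empty restriction. For $j=0,\dots,d-1$:
>    - For each $\rho\in R_j$, each pair $\pi$ of steps at $\rho$ with equal domains, and each box of the trees for $\varphi_\pi$, check whether the cheapest atom of the box extending $\rho$ is a witness for $(\pi,\rho)$. Let $E_\rho$ list the witnesses found.
>    - Choose a set $B_j$ of $k$ unused tests such that $\approx_\rho^{E_\rho}$ has at most $s$ classes on $2^{B_j}$ for all $\rho\in R_j$.
>    - Let $R_{j+1}$ contain $\rho\sigma$ for each $\rho\in R_j$ and one representative $\sigma$ of each class.
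> 3. Submit the diagram that, at $\rho\in R_j$, reads $B_j$ in a fixed order and moves to $\rho\sigma$, where $\sigma$ represents the values read. Each $\rho\in R_d$ is a sink with label $f(\rho)$.
> 4. Let the counterexample $\alpha$ pass through $\rho_0,\dots,\rho_d$. Find $j$ with $f(\alpha[\rho_j])\ne f(\alpha[\rho_{j+1}])$. Write $\rho_{j+1}=\rho_j\sigma$ and put $\pi:=(\sigma,\alpha|_{B_j})$.
> 5. Start from $\beta:=\alpha[\rho_j]$. While the ball of $\beta$ contains a cheaper witness for $(\pi,\rho_j)$, replace $\beta$ by it. Append the ball of the final $\beta$ to $H$.

The set $B_j$ exists by Lemma 4.1(2), because all members of $R_j$ have the same domain. The index in step 4 exists because $f(\alpha[\rho_0])$ is the true value at $\alpha$, and $f(\alpha[\rho_d])$ is the value of the hypothesis. By the choice of this index, $\alpha[\rho_j]$ is a witness for $(\pi,\rho_j)$.

The purpose of the local search is to turn an error of the hypothesis into an error of the trees.

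**Lemma 5.2.** *After step 5, each of the $N'$ trees for $\varphi_\pi$ errs somewhere in the ball of $\beta$.*

**Proposition 5.3.** *With probability at least $1-\eta$, Algorithm 2 learns $f$ in time polynomial in $\Phi(n,s)$ and $\log(1/\eta)$. All its hypotheses are ordered.*

### 5.3 From diagrams to automata

We combine the observation table of [30] with the idea of Argyros and D'Antoni [5] of delegating transitions to subordinate learners. Let $L$ be the target language. We maintain a set $S\subseteq(\mathrm{At}\cdot\Sigma)^*$, initially $\{\varepsilon\}$, and a set $E$ of guarded strings, initially empty. Put $\mathit{row}(u):=\{z\in E\mid uz\in L\}$ and, for $u\in S$,
$$g_u(\alpha):=\begin{cases}(p,\mathit{row}(u\alpha p))&\text{if }\mathit{row}(u\alpha p)\neq\emptyset,\\ 1&\text{if }u\alpha\in L,\\ 0&\text{otherwise.}\end{cases}$$
As the target is deterministic, only one case and at most one $p$ can apply. A value of $g_u$ costs $1+|\Sigma||E|$ membership queries.

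Where $\mathsf{GL}^*$ tabulates $g_u$, we run a diagram learner on it, and restart all learners whenever $S$ or $E$ changes. The details are part of the proof of the next statement.

**Proposition 5.4.** *Consider ordered, free, or arbitrary diagrams. Suppose that those of size at most $s$ can be learned in time $\theta$ with failure probability at most $1/(3s(s+1))$, using only queried values as sink labels. Then the corresponding automata of size at most $s$ can be learned in time polynomial in $\theta,n,s,|\Sigma|$ and $\ell$. The hypotheses consist of diagrams proposed by the given learner, and the accepted hypothesis is minimal.*

Algorithms 1 and 2 use only queried values as labels, so we obtain the upper bound.

**Theorem 5.5.** *Free automata of size at most $s$ over $n$ tests can be learned in randomized time*
$$2^{O\left(\sqrt{n\log n\log(ns)}\right)}\cdot\mathrm{poly}(s,|\Sigma|,\ell).$$
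*Ordered automata can be learned in the same time with ordered hypotheses. In both cases the learner returns a minimal automaton.*

For $s$, $|\Sigma|$ and $\ell$ polynomial in $n$, the bound is $2^{O(\sqrt n\log n)}$. In comparison, $\mathsf{GL}^*$ asks at least $2^n$ membership queries on every target.

## 6 Lower bounds

Can the exponent be lowered further? We first make the construction of Section 2.2 precise, and then apply it to free and to arbitrary hypotheses.

### 6.1 Disguises

Let $g$ be a Boolean function of $m$ variables, and let $c\ge2$ and $r\ge1$. Give each variable its own *cloud* of $cr$ tests, so that $n=mcr$. For $x\in2^m$, let $\mathrm{enc}(x)$ be the atom that has the value $x_v$ throughout the cloud of $v$. Define $\hat g(\mathrm{enc}(x)):=g(x)$, and let $\hat g$ be $0$ on all other atoms.

A *splitting* $P$ divides each cloud into $c$ numbered parts of size $r$. A *$P$-disguise* of $g$ is a function $f_P:\mathrm{At}\to2$ such that $f_P(\mathrm{enc}(x))=g(x)$ for all $x$, and $f_P(\alpha)=0$ whenever $\alpha$ is non-constant on some part. Fix one disguise for every $P$.

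**Lemma 6.1.** *For every atom $\alpha$ and uniformly random $P$, we have $\Pr[f_P(\alpha)\ne\hat g(\alpha)]\le2^{1-r}$.*

A teacher for $f_P$ can therefore be imitated without knowing $P$. A *simulator* is a possibly randomized procedure that answers membership queries according to $\hat g$. On an equivalence query, it either returns an atom on which the hypothesis differs from $\hat g$, or *gives up* and ends the run.

**Lemma 6.2.** *Suppose that a learner for the targets $f_P$ asks at most $Q$ queries when run against a simulator. Then the simulator gives up with probability at least $2/3-Q\,2^{1-r}$.*

### 6.2 Free hypotheses

There is a constant $\gamma>0$ such that, for all large even $m$, some cubic graph on $m$ vertices has at least $\gamma m$ edges across every partition of its vertices into equal halves [9]. Let $g$ recognize the independent sets of this graph, and take $c=3$ and $r=m$. The next bound adapts the arguments of [25, 10] to clouds.

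**Lemma 6.3.** *Every free diagram for $\hat g$ has at least $\frac12(9/8)^{\gamma m/3}$ nodes.*

In contrast, $g$ has small disguises. Given $P$, assign the three parts of each cloud to the three incident edges. Suppose that an edge receives the parts $\{a\}\cup A$ and $\{b\}\cup B$, where $a$ and $b$ are their first tests. Write $\mathrm{all}(A)$ and $\mathrm{none}(A)$ for the conjunction of the tests in $A$ and of their negations, respectively. The expression
$$\big(\mathrm{all}(A)\cdot\overline b\cdot\mathrm{none}(B)\big)+_a\big(\mathrm{none}(A)\cdot(\mathrm{all}(B)+_b\mathrm{none}(B))\big)$$
asserts that both parts are constant, and that they are not both true.

Let $e_P$ be the sequential composition of these expressions over all edges. It has size $O(n)$ and is a $P$-disguise of $g$. It also has an ordered diagram of width three, which reads the parts edge by edge and remembers either failure or the value of the previous test.

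**Theorem 6.4.** *Suppose that a randomized, computationally unbounded learner learns all expressions $e_P$ with at most $Q$ queries, using free hypotheses of size at most $Q$. Then $Q\ge2^{\Omega(\sqrt n)}$.*

Here $n=3m^2$, and unused tests extend the bound to all large $n$. Width three cannot be improved, since width two is learnable with polynomially many membership and proper equivalence queries [20].

### 6.3 Arbitrary hypotheses

Disguises of small width exist in general.

**Lemma 6.5.** *Suppose that $g$ has a diagram of width $w$ in which each variable is read by at most $c$ layers. Then, for every $P$, some $P$-disguise of $g$ has an ordered diagram of width $2w+1$.*

It follows that the mere existence of a good order is of no help to a polynomial-time learner.

**Theorem 6.6.** *With arbitrary symbolic hypotheses, ordered automata are learnable in randomized polynomial time if and only if all symbolic automata are. In that case, so are all GKAT expressions.*

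For explicit time bounds we use two assumptions, with security parameter $\lambda$. In both, key generation, evaluation and signing take polynomial time.

**(A)** There is a keyed family $g_\kappa:2^\lambda\to2$, with fan-in-two circuits of depth $O(\log\lambda)$, that no polynomial-time oracle algorithm distinguishes from a random function with non-negligible advantage.

This follows from the decisional Diffie–Hellman assumption, and from the hardness of factoring Blum integers [22].

**(B)** The following two objects exist and, for every $\epsilon>0$, algorithms of time $2^{\lambda^{1-\epsilon}}$ have advantage $o(1)$ against them.

- A *weak pseudorandom function* $g_\kappa:2^\lambda\to2$ with ordered diagrams of polynomial size. The adversary must tell uniform examples labelled by $g_\kappa$ from uniform examples with random labels.
- A *signature scheme* for $\lambda$-bit messages, whose public keys specify fan-in-two verification circuits of size $\lambda^{1+o(1)}$. The adversary has a signing oracle and must sign a new message.

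Assumption (B) is considerably stronger than the usual ones. Candidates are learning with rounding for a polynomial modulus [6], and signatures from ideal lattices [18] with a hash function of quasi-linear size.

**Theorem 6.7.** *The following hold even if hypotheses may be arbitrary circuits.*

1. *Under (A), ordered diagrams of width $11$ cannot be learned in polynomial time.*
2. *Under (B), ordered diagrams of some fixed polynomial size cannot be learned in time $2^{n^{1/2-\epsilon}}$, for any $\epsilon>0$.*

## 7 Related work

GKAT and its automata are developed in [28], and their minimization and learning in [30]. Free program schemes were studied as decision diagrams by Fortune, Hopcroft and Schmidt [16]. Argyros and D'Antoni [5] reduce the learning of symbolic automata to the learning of their guards. Proposition 5.4 adapts their reduction, with counterexamples split as by Rivest and Schapire [26]. Moeller et al. [19] learn symbolic NetKAT automata, whose diagrams follow a fixed order of the packet fields.

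Gavaldà and Guijarro [17] learn OBDDs in a given order, and Nakamura [21] treats several sink labels. The closest work without a given order is [20], described in the introduction. Raghavan and Wilkins [24] learn branching programs in which each variable labels at most one node. Finding a smallest ordered or free diagram consistent with examples is NP-hard [29, 27], but this does not exclude learners with membership queries and larger hypotheses. For the algebraic analogue of OBDDs, Bhargava et al. [8] show that finding an optimal order is NP-hard, and give an algorithm that is fast on generic inputs and exponential in the worst case. We know of no earlier $2^{o(n)}$-time learner for free diagrams of polynomial size, or for ordered ones of unknown order.

Several of our tools are borrowed. Reweighting for covers is due to Clarkson [15] and to Brönnimann and Goodrich [11]. Fresh randomness against adaptive opponents is standard in online learning [14], and votes among sampled hypotheses appear in [13]. Theorem 6.4 is in the spirit of Angluin's approximate fingerprints [3].

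Pitt and Warmuth [23] replace repeated variables by copies when there are no membership queries. Angluin and Kharitonov [4] handle membership queries by checking the copies, which reads them again, and by signatures, which we use in Theorem 6.7(2). The secret splitting makes it possible to check copies without reading them twice.

## 8 Discussion and future work

We have shown that free GKAT programs can be learned without enumerating their atoms, and without advice on the order of their tests. At polynomial size the cost is $2^{n^{1/2+o(1)}}$. This is optimal unconditionally for ordered targets and hypotheses, and under (B) for arbitrary hypotheses. Since a known order permits polynomial time, the whole superpolynomial cost for ordered targets comes from the missing order.

Three questions remain open. The bounds of Theorems 5.5 and 6.4 differ by a factor $\log n$ in the exponent. We do not know whether free targets can be learned equally fast with free hypotheses. We also do not know whether randomness can be avoided.

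Our algorithms are asymptotic results, and we have not implemented them. For practice, the lower bounds suggest studying teachers that reveal something about the order, for instance the stage of a pipeline at which a packet is dropped.

## Appendix A Proofs

### A.1 Proofs for Section 4

**Proof of Lemma 4.1.** Put $V:=T\setminus\operatorname{dom}\rho$, and take the diagram for $f_\rho$ obtained by bypassing.

(1) For a node $v$, let $U(v)$ be the set of tests in $V$ that are read neither at $v$ nor below it. For sinks, $U(v)=V$. By freeness, the tests read on a path from the root to $v$, before $v$, lie in $U(v)$. If $v$ reads $t$ and has an edge to $v'$, then $U(v)\cup\{t\}\subseteq U(v')$.

If $|U(\text{root})|\ge k$, a single step with domain in $U(\text{root})$ suffices. Otherwise, the path of every atom uses an edge $v\to v'$ with $|U(v)|<k\le|U(v')|$. For each such edge, fix a set $B$ of $k$ tests with
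$$U(v)\cup\{t\}\subseteq B\subseteq U(v').$$
Suppose that $\alpha$ uses this edge. Every atom that agrees with $\alpha$ on $B$ follows the same path to $v'$, and no test of $B$ is read from there on. So $f_{\rho\,\alpha|_B}$ is the function computed at $v'$. The steps $\alpha|_B$ of all atoms using the edge are thus equivalent. We take one of them for each of the at most $2s$ edges.

(2) Let $B$ consist of the first $k$ tests of $V$. Following $\sigma\in2^B$ from the root leads to a node at or below which no test of $B$ is read. That node computes $f_{\rho\sigma}$, and there are at most $s$ nodes. ∎

**Proof of Lemma 4.2.** For every history, each atom is matched by one of the at most $2s$ steps of Lemma 4.1(1). After $D$ doublings, one of these steps therefore has weight at least $2^{D/(2s)}$. Each doubling multiplies the total weight by less than $1+1/(4s)$. Hence $2^{D/(2s)}\le Ke^{D/(4s)}$, which gives $D\le7.2\,s\log K$. Since $\log K\ge2$, we get $D+1\le\Lambda$. ∎

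**Proof of Lemma 4.4.** Let $\alpha$ be in $H$, and suppose that it lies in the box of a branch $\sigma_1,\dots,\sigma_d$. Evaluating $\alpha|_{\operatorname{dom}\sigma_j}\approx^H_{\rho_{j-1}}\sigma_j$ at $\alpha$ itself gives $f(\alpha[\rho_{j-1}])=f(\alpha[\rho_j])$ for every $j$. So $f(\alpha)=f(\rho_d)$, and the label is right.

It remains to find a box containing $\alpha$. At every inner node, the last entry of the list gives the steps matching $\alpha$ at least a fraction $1/(4s)$ of the weight. The $16sn$ draws from this entry all miss them with probability at most $e^{-4n}$. Descending along matching steps, we reach a leaf, whose box contains $\alpha$, except with probability $de^{-4n}$. There are at most $2^n$ distinct atoms in $H$, and $n2^ne^{-4n}\le1/8$. ∎

**Proof of Proposition 4.5.** For every $\rho$, the list $W_\rho^{H_{i-1}}$ is a prefix of $W_\rho^{H_i}$. We can therefore draw trees $\mathcal T_0\subseteq\dots\subseteq\mathcal T_t$ jointly, keeping all earlier draws and making only those required by new entries and new nodes. Each $\mathcal T_i$ is distributed as a sample tree for $H_i$.

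Let $D_i$ be the event that $\mathcal T_{i-1}$ and $\mathcal T_i$ have different labelled boxes. It can occur only if the relation is refined or the list grows at some inner node of $\mathcal T_{i-1}$. This happens at most $K+\Lambda$ times per node, and $\mathcal T_t$ has at most $Z$ nodes. Thus
$$\sum_i\Pr[D_i]\le Z(K+\Lambda).$$
By Lemma 4.4, $\mathcal T_{i-1}$ errs at some atom of $H_i$ with probability at most $1/8+\Pr[D_i]$. Every refutation therefore has $\Pr[D_i]\ge1/8$. ∎

### A.2 Proofs for Section 5

**Proof of Proposition 5.1.** Condition on the run before some round, and let $H$ be the current history. Suppose that a sample tree for $H$ errs at $\alpha$ with probability less than $1/4$. By Hoeffding's inequality, more than half of the new trees are correct at $\alpha$, except with probability $e^{-N/8}$.

Take a union bound over all atoms and the first $M(s)+1$ rounds. With probability at least $1-\eta$, each hypothesis of these rounds is right at all atoms of this kind, so each counterexample refutes the current history. By Proposition 4.5, one of these rounds ends with *yes*.

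Membership in a box is decided by $d$ successive decision trees of depth $k$. The vote of one tree thus has a diagram of size $O(Zd2^k)$. For each of the at most $s$ labels in turn, run the $N$ diagrams in sequence with a counter. This gives a hypothesis of size $O(sN^2Zd2^k)$. Finally, $|H|\le M(s)+1$, so all rounds take the stated time. ∎

**Proof of Lemma 5.2.** Suppose that one of the trees is correct on the ball of $\beta$. Since $\varphi_\pi(\beta)=1$, the atom $\beta$ lies in a box $C_1\times\dots\times C_d$ of this tree with label $1$.

Let $\tau\in C_i$ agree with $\rho_j$ wherever both are defined. Then $\beta[\tau]$ extends $\rho_j$, and lies in both the box and the ball. By correctness, it is a witness for $(\pi,\rho_j)$. As the local search has stopped, it is not cheaper than $\beta$. So $\beta$ is cheapest in every factor, and is the cheapest atom of the box extending $\rho_j$.

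Step 2 has therefore put $\beta$ into $E_{\rho_j}$, where it separates $\sigma$ from $\alpha|_{B_j}$. This is impossible, because $\sigma$ represents the class of $\alpha|_{B_j}$. ∎

**Proof of Proposition 5.3.** Condition on the run before some round. Consider a pair $\pi$ and an atom $\beta$ such that a sample tree for $\varphi_\pi$ and $H$ errs in the ball of $\beta$ with probability less than $1/4$. All $N'$ new trees err there with probability at most $4^{-N'}$.

Take a union bound over the at most $K^22^n$ choices of $(\pi,\beta)$ and the first $M'+1$ rounds. With probability at least $1-\eta$, none of these events occurs. By Lemma 5.2, every unsuccessful round then refutes the current history for some $\varphi_\pi$. By Proposition 4.5, this happens at most $M(s^2)$ times for each $\pi$. So one of these rounds succeeds.

A local search makes at most $nK$ moves, since the cost is an integer between $0$ and $nK$. A round adds at most $K$ atoms to $H$, and $|R_j|\le s^d$. This gives the time bound. Each hypothesis follows the order $B_0,\dots,B_{d-1}$. ∎

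**Proof of Proposition 5.4.** We keep the rows of $S$ pairwise distinct, and non-empty except possibly for $\mathit{row}(\varepsilon)$. Every $u\in S$ then leads to a state $x_u$ of the target. These states are distinct, so $|S|\le s$. The value $g_u(\alpha)$ is determined by $\delta(x_u)(\alpha)$. Relabelling sinks thus gives $g_u$ a diagram of size at most $s$ in the class under consideration.

*Phases.* During a phase, $S$ and $E$ are fixed, and one learner runs on each $g_u$. Whenever an evaluation $g_u(\alpha)=(p,\mathit{row}(u\alpha p))$ yields a row that does not belong to a member of $S$, we add $u\alpha p$ to $S$ and begin a new phase. Once every learner has proposed a diagram $h_u$, we submit the automaton with states $S$, initial state $\varepsilon$ and transitions $h_u$, reading the label $(p,\mathit{row}(v))$ as $(p,v)$.

*Counterexamples.* Let $z=\alpha_0p_1\alpha_1\cdots p_l\alpha_l$ be a counterexample, and let $z_i$ be its suffix beginning with $\alpha_i$. Let $u_0=\varepsilon,u_1,\dots,u_j$ be the longest sequence with $h_{u_{i-1}}(\alpha_{i-1})=(p_i,\mathit{row}(u_i))$ for $1\le i\le j$.

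If $h_{u_i}(\alpha_i)\ne g_{u_i}(\alpha_i)$ for some $i\le j$, we pass $\alpha_i$ to the learner for $u_i$, and the phase continues. Otherwise put $b_i:=L(u_iz_i)$, so that the hypothesis gives $z$ the value $1-b_0$. We end the phase in one of two ways.

- Suppose that $b_{i-1}\ne b_i$ for some $i\le j$. Then $u':=u_{i-1}\alpha_{i-1}p_i$ has the same non-empty row as $u_i$, but $z_i$ separates the two. We add $z_i$ to $E$ and $u'$ to $S$.
- Suppose that $b_j=b_0$. Then $j<l$, since for $j=l$ the equation $h_{u_l}(\alpha_l)=g_{u_l}(\alpha_l)$ would give $z$ the value $b_l$. So the hypothesis rejects $z$, and $b_j=1$. The word $u':=u_j\alpha_jp_{j+1}$ has an empty row by the maximality of $j$, but $u'z_{j+1}\in L$. We add $z_{j+1}$ to $E$, and add $u'$ to $S$ if its row $\{z_{j+1}\}$ is new. If it is not new, then $\mathit{row}(\varepsilon)$ has just become non-empty.

Both cases preserve the invariant.

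*Cost.* Every phase but the last enlarges $S$ or makes $\mathit{row}(\varepsilon)$ non-empty. Hence there are at most $s+1$ phases, and $|E|\le s$. Words in $S$ contain fewer than $s$ atoms. At most $s(s+1)$ learners are started, and each receives only correct answers. With probability at least $2/3$, none of them fails. Each counterexample advances a learner or ends a phase, which gives the time bound.

*Minimality.* Let the hypothesis accept $L\ne\emptyset$, and write $u^{-1}L:=\{z\mid uz\in L\}$. The map $u\mapsto u^{-1}L$ injects $S$ into the non-empty derivatives of $L$. Each non-empty derivative is accepted by a reachable state of the hypothesis. By counting, all states are reachable and accept distinct non-empty languages. If $L=\emptyset$, the hypothesis has one state and only the label $0$. ∎

**Proof of Theorem 5.5.** Apply Proposition 5.4 to Propositions 5.1 and 5.3, with $\eta=1/(3s(s+1))$. ∎

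### A.3 Proofs for Section 6

**Proof of Lemma 6.1.** The two values agree if $\alpha$ is an encoding. Otherwise, fix a cloud on which $\alpha$ is not constant. The values can differ only if the true tests of this cloud form a union of parts. Their number must then be $jr$ with $0<j<c$, and the probability is
$$\binom cj\Big/\binom{cr}{jr}\le\binom cj^{1-r}\le2^{1-r}.\qquad∎$$

**Proof of Lemma 6.2.** The run against the simulator does not depend on $P$, and each answer concerns a single string. By Lemma 6.1, all answers are also correct for $f_P$, except with probability $Q2^{1-r}$ over $P$.

Consider the teacher for $f_P$ that copies the simulator until the latter gives up or is about to answer incorrectly, and that answers correctly from then on. If the simulator never gives up and all its answers are correct, the two runs coincide. The learner then fails against this teacher, which has probability at most $1/3$. So the simulator avoids giving up with probability at most $1/3+Q2^{1-r}$. ∎

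**Proof of Lemma 6.3.** Let the diagram have $s$ nodes. Apply Lemma 4.1(1) to $\hat g$, with $\rho$ empty and $k=n/2$. For each resulting step $\sigma$, with domain $B$, let $I_\sigma$ consist of the independent sets $x$ with $\mathrm{enc}(x)|_B\equiv_\rho\sigma$. These at most $2s$ families contain all independent sets. For $x,y\in I_\sigma$, the function $\hat g$ accepts the mixed atom that agrees with $\mathrm{enc}(x)$ on $B$ and with $\mathrm{enc}(y)$ elsewhere.

At most $m/2$ clouds are contained in $B$, and at least $m/2$ meet it. So there is a set $U$ of $m/2$ vertices whose clouds meet $B$, such that all other clouds meet $T\setminus B$.

Let $uv$ be an edge with $u\in U$ and $v\notin U$. If $u\in x$ and $v\in y$ for some $x,y\in I_\sigma$, the mixed atom has a true test in both clouds, so it cannot encode an independent set. Hence one of $u,v$ belongs to no member of $I_\sigma$. There are at least $\gamma m$ such edges, so at least $\gamma m/3$ vertices belong to no member of $I_\sigma$.

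In a graph of degree at most three, at most $8/9$ of the independent sets avoid a given vertex. Indeed, adding the vertex and removing its neighbours is at most eight-to-one on these sets. Deleting the avoided vertices one by one, we find that $I_\sigma$ contains at most a fraction $(8/9)^{\gamma m/3}$ of all independent sets. Therefore $2s(8/9)^{\gamma m/3}\ge1$. ∎

**Proof of Theorem 6.4.** Suppose that $Q<\frac12(9/8)^{\gamma m/3}$. The set of atoms accepted by a hypothesis has a free diagram of size at most $Q$, obtained by relabelling the sinks at the initial state. By Lemma 6.3, the hypothesis differs from $\hat g$ on some atom. So there is a simulator that never gives up, and Lemma 6.2 yields $Q\ge2^r/3$. Since $r=m=\sqrt{n/3}$, we have $Q\ge2^{\Omega(\sqrt n)}$ in either case. ∎

**Proof of Lemma 6.5.** Insert idle layers until every variable is read exactly $c$ times. Replace the $i$-th layer reading $v$ by $r$ layers that read the $i$-th part of the cloud of $v$. They remember the node of the original layer and the first value read. If a later value differs, they enter a rejecting track, which takes one more node per layer. Otherwise they end by following the original edge for the common value. The result reads each test in exactly one layer, and computes a $P$-disguise. ∎

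**Proof of Theorem 6.6.** One direction is trivial. For the other, assume a polynomial-time learner for ordered automata, and let $g:2^m\to2$ have an arbitrary diagram of size at most $s$, where $s\ge2$.

Read all variables in turn, $s$ times over, keeping the current node and advancing whenever its variable is read. This is a diagram of width $s$ for $g$. By Lemma 6.5 with $c=s$, there are disguises with ordered diagrams of size $O(ms^2r)$.

Run the given learner against the following simulator, which uses the teacher for $g$.

- A membership query $\mathrm{enc}(x)$ is forwarded as $x$. All others are answered by $0$.
- For a hypothesis, submit the diagram that decides whether it accepts $\mathrm{enc}(x)$. This diagram is obtained by renaming tests and relabelling sinks.
- Return a counterexample $x$ as $\mathrm{enc}(x)$, and give up on *yes*.

The running time $Q$ is polynomial in $m$, $s$ and $r$. So some $r=O(\log(ms))$ satisfies $Q2^{1-r}\le1/6$. By Lemma 6.2, we learn $g$ with probability at least $1/2$. Repetition lowers the failure probability as required.

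For a function with up to $s$ labels, query one atom, and then learn the indicator function of each label seen so far. The hypothesis returns the first label whose indicator hypothesis accepts, and a known label if none does. Querying a counterexample either reveals a new label or refutes one of the indicator hypotheses. Arbitrary diagrams are thus learnable in polynomial time, and Proposition 5.4 applies. ∎

**Proof of Theorem 6.7.** In both parts, take $r=\lambda$, and let $Q$ be the time bound of a supposed learner.

(1) A fan-in-two circuit of depth $D$ has a diagram of width five with $O(4^D)$ layers [7]. By Lemma 6.5, $g_\kappa$ therefore has ordered disguises of width $11$, with $n$ and $Q$ polynomial in $\lambda$.

Let the simulator test each hypothesis on $\mathrm{enc}(x)$ for $\lambda$ fresh uniform inputs $x$. It returns an error if it finds one, and gives up otherwise. This takes polynomial time, given an oracle for $g_\kappa$. By Lemma 6.2, it gives up with probability at least $2/3-o(1)$.

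Now replace the oracle by a random function. Except with probability $o(1)$, every fresh input differs from all inputs queried before it, so its label is independent of the hypothesis. The simulator then gives up with probability at most $Q2^{-\lambda}+o(1)$. This contradicts (A).

(2) Generate a key pair. By inserting copy gates, we may assume that the verification circuit has fan-out two. Let $y$ list a message $x$, a signature, and the values of all gates, so that $y$ has $m=\lambda^{1+o(1)}$ bits. Call $y$ *valid* if all gate values are correct and the output is $1$. Put $g(y):=g_\kappa(x)$ for valid $y$, and $g(y):=0$ otherwise.

Checking the gates one after another, and then evaluating $g_\kappa$, takes polynomial width and reads each bit in $O(1)$ layers. By Lemma 6.5, $g$ has ordered disguises of polynomial size on $n=\lambda^{2+o(1)}$ tests. We may assume $\epsilon<1/2$. For $Q=2^{n^{1/2-\epsilon}}$, every polynomial in $Q$ and $\lambda$ is then eventually below $2^{\lambda^{1-\epsilon}}$.

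On each equivalence query, let the simulator take $\lambda$ fresh uniform examples $(x,g_\kappa(x))$. It signs each $x$, completes it to a valid $y$, and tests the hypothesis on $\mathrm{enc}(y)$. It returns an error if it finds one, and gives up otherwise. By Lemma 6.2, it gives up with probability at least $2/3-o(1)$.

A distinguisher that receives labelled examples can imitate this run with its own key pair. The only queries it cannot answer are encodings of a valid $y$ whose message it has not signed, and on these it aborts. With genuine labels, an abort has probability $o(1)$. Otherwise a forger could choose $\kappa$ itself, run the same experiment with its signing oracle, and output the new signed message.

So with genuine labels the imitation gives up with probability at least $2/3-o(1)$. With random labels it gives up with probability at most $Q2^{-\lambda}=o(1)$. This contradicts (B). ∎
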